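\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{mainrestated}{Theorem~\ref{thm:main} (restated)}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sg}{\mathbin{\sigma}}
\newcommand{\sgs}{\mathbin{\sigma^*}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
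\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\title{Log-Supermajorization and Horn Inequalities\\ for Kubo--Ando Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be a Kubo--Ando mean with representing function $h$, and let
$A^\dn$ and $A^\up$ be the diagonal matrices that list the eigenvalues of
$A\ge0$ in decreasing and increasing order.  In 2011 Bourin and Hiai asked
which means obey the log-supermajorizations
\[
  A^\dn\sg B^\up\;\prec^{w\log}\;A\sg B\;\prec^{w\log}\;A^\dn\sg B^\dn,
\]
and conjectured that geometric convexity of $h$ is sufficient.  We prove
their conjecture and show that each of the two relations is equivalent to
geometric convexity.  Both belong to a larger family: every Horn inequality
for sums of Hermitian matrices has an upper and a lower product analogue for
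such means.  We also determine the means for which the logarithm can be
replaced by a positive power.
\end{abstract}

\paragraph{Use of artificial intelligence.}
The proofs and the text were produced by an AI system, Claude.

\paragraph{Formal verification.}
The arguments have not been checked by a proof assistant.  The published
results on which they rest are stated in Section~\ref{sec:prelim}.

\section{Introduction}

The sum of two real vectors is most spread out when their entries are ordered
alike, and least spread out when they are ordered oppositely.  This remains
true for Hermitian matrices that do not commute.  For Hermitian $A\in\M_n$,
let $\lambda^\dn(A)$ and $\lambda^\up(A)$ be the decreasing and increasing
lists of eigenvalues, and let $A^\dn$ and $A^\up$ be the corresponding
diagonal matrices.  The theorems of Lidskii and Ky Fan
\cite[Chapter~III]{Bhatia} state that
\begin{equation}\label{eq:fan-lidskii}
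  A^\dn+B^\up\prec A+B\prec A^\dn+B^\dn .
\end{equation}
Here and below, a majorization between matrices refers to their eigenvalues.
For $x,y\in\mathbb R^n$ we write
\[
  x\prec_w y\ \text{ if }\ \sum_{i=1}^k x_i^\dn\le\sum_{i=1}^k y_i^\dn,
  \qquad\quad
  x\prec^w y\ \text{ if }\ \sum_{i=1}^k x_i^\up\ge\sum_{i=1}^k y_i^\up,
\]
in each case for all $1\le k\le n$, and $x\prec y$ if both relations hold.
For nonnegative vectors, replacing the sums by products defines weak
log-majorization $x\prec_{w\log}y$ and log-supermajorization
$x\prec^{w\log}y$, respectively.  We study what becomes of
\eqref{eq:fan-lidskii} when the sum is replaced by an operator mean in the
sense of Kubo and Ando \cite{KuboAndo}.

\begin{definition}[Kubo--Ando means]\label{def:means}
Let $h:[0,\infty)\to[0,\infty)$ be continuous and operator monotone, with
$h(1)=1$.  The mean with \emph{representing function} $h$ is
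\begin{equation}\label{eq:mean}
  A\sg B:=A^{1/2}h\bigl(A^{-1/2}BA^{-1/2}\bigr)A^{1/2},\qquad A,B>0 .
\end{equation}
For $A,B\ge0$ it is the limit of $(A+\varepsilon I)\sg(B+\varepsilon I)$ as
$\varepsilon\searrow0$.  We call $h$ \emph{geometrically convex}
(\emph{concave}) if $u\mapsto\log h(e^u)$ is convex (concave) on
$\mathbb R$.
\end{definition}

The geometrically convex class contains the power means
$h(x)=(1-\alpha+\alpha x^r)^{1/r}$ of order $0<r\le1$.  It also contains all
averages of weighted geometric means, such as the logarithmic and Heinz
means.  See Wada \cite{Wada} for a study of this class.

Bourin and Hiai \cite[Eq.~(1.7)]{BourinHiai} posed the problem of
characterizing the means for which
\begin{equation}\label{eq:conjecture}
  A^\dn\sg B^\up\prec^{w\log}A\sg B\prec^{w\log}A^\dn\sg B^\dn .
\end{equation}
They conjectured that \eqref{eq:conjecture} holds whenever $h$ is
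geometrically convex \cite[Remark~3.8]{BourinHiai}.\footnote{We use the
numbering of the arXiv version.}  As evidence they gave both relations for
the arithmetic and the geometric mean, the second relation for weighted
geometric means, a weaker form of it for their averages, and both relations
for power means of commuting matrices.  Recently Tomamichel, in solving a
problem of Hiai and Lim on multivariable power means, proved a theorem whose
two-variable case is the second relation for power means
\cite[Theorem~5.1]{Tomamichel}.  To our knowledge the first relation has
remained open even for power means, and both have remained open for the
logarithmic mean.  We prove the conjecture and solve the characterization
problem.

\begin{theorem}\label{thm:main}
For a Kubo--Ando mean $\sigma$ with representing function $h$, the following
are equivalent.
\begin{enumerate}
\item The function $h$ is geometrically convex.
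\item $A\sg B\prec^{w\log}A^\dn\sg B^\dn$ for all $n$ and all $A,B\ge0$ in
$\M_n$.
\item $A^\dn\sg B^\up\prec^{w\log}A\sg B$ for all $n$ and all $A,B\ge0$ in
$\M_n$.
\end{enumerate}
\end{theorem}

Both bounds are attained by diagonal matrices, whatever the spectra of $A$
and $B$.  The theorem therefore gives the exact minimum and maximum of every
lower partial product of eigenvalues of $A\sg UBU^*$, as $U$ ranges over the
unitary group.

The relations \eqref{eq:fan-lidskii} are a small part of Horn's list.  To a
sequence $\bi=(i_1<\dots<i_k)$ in $\{1,\dots,n\}$ attach the partition
$\pi(\bi):=(i_k-k,\dots,i_1-1)$.  Three such sequences of the same length
form a \emph{Horn triple} $(\bi,\bj,\bl)$ if the Littlewood--Richardson
coefficient $c_{\pi(\bi),\pi(\bj)}^{\pi(\bl)}$ is nonzero.  One example is
$l_s=i_s+j_s-s$, provided that $l_k\le n$.  By work of Klyachko and of
Knutson and Tao, surveyed in \cite{Fulton}, the trace identity and the
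inequalities
\[
  \sum_{s=1}^k\lambda^\dn_{l_s}(A+B)
  \le\sum_{s=1}^k\bigl(\lambda^\dn_{i_s}(A)+\lambda^\dn_{j_s}(B)\bigr)
\]
for all Horn triples describe the possible spectra of a sum completely.  Our
proof carries the whole list over to means.

\begin{theorem}[Horn inequalities for means]\label{thm:horn}
Let $h$ be geometrically convex, let $(\bi,\bj,\bl)$ be a Horn triple of
length $k$, and let $A,B\ge0$ in $\M_n$.  Then
\begin{align}
  \prod_{s=1}^k\lambda^\up_{l_s}(A\sg B)
  &\ge\prod_{s=1}^k\bigl(\lambda^\up_{i_s}(A)\sg\lambda^\up_{j_s}(B)\bigr),
  \label{eq:horn-lower}\\
  \prod_{s=1}^k\lambda^\dn_{l_s}(A\sg B)
  &\le\prod_{s=1}^k
  \bigl(\lambda^\dn_{i_s}(A)\sg\lambda^\dn_{j_{k+1-s}}(B)\bigr).
  \label{eq:horn-upper}
\end{align}
\end{theorem}

For a sum it does not matter how the selected eigenvalues of $A$ and $B$ are
paired.  For a mean it does: they are matched in the same order in
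\eqref{eq:horn-lower} and in opposite orders in \eqref{eq:horn-upper}.

One may also ask whether the logarithm in \eqref{eq:conjecture} can be
improved to a positive power.  The two relations behave differently in this
respect.

\begin{theorem}[Positive exponents]\label{thm:powers}
Let $\sigma$ be any Kubo--Ando mean, let $0<q\le1$, and put
$h_q(x):=h(x^{1/q})^q$.  Each relation below is understood to hold for all
$n$ and all $A,B\ge0$ in $\M_n$.
\begin{enumerate}
\item $(A^\dn\sg B^\up)^q\prec^w(A\sg B)^q$ if and only if $h_q$ is convex.
\item $(A\sg B)^q\prec^w(A^\dn\sg B^\dn)^q$ if and only if $\sigma$ is a
weighted arithmetic mean.
\item $(A\sg B)^q\prec_w(A^\dn\sg B^\dn)^q$ if and only if $h_q$ is concave.
\item $A^\dn\sg B^\up\prec_w A\sg B$, with no condition on $\sigma$.
\end{enumerate}
\end{theorem}

For a power mean of order $r$ and weight $0<\alpha<1$, the relation in (a)
holds exactly when $q\le r$, and the one in (c) exactly when $q\ge r$.  The
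case $q=1$ of (c) applies to all means; it is the majorization form of Ando's
norm inequality \cite[Eq.~(3.13)]{AndoMaj}, and we do not claim it as new.
We have not determined which means satisfy the analogue of (d) for $q$-th
powers with $q<1$.

\begin{remark}[Three variables]\label{rem:three}
Geometric convexity is no longer sufficient for three matrices.  Let
$M(A,B,C):=\frac12(A\#B+C)$, where $\#$ is the geometric mean.  The function
$\log M(e^u,e^v,e^w)$ is convex on $\mathbb R^3$.  For $A=\diag(9,1)$,
$B=\diag(1,9)$ and $C=I$, however, $\det M(A,B,C)=4$ is smaller than
$\det M(A^\dn,B^\dn,C^\dn)=5$.
\end{remark}

We record three consequences.  Write
$\Delta_k(A):=\bigl(\prod_{i=1}^k\lambda_i^\up(A)\bigr)^{1/k}$ and
$\|A\|_q:=(\Tr A^q)^{1/q}$.

\begin{corollary}[Dual, Minkowski and quasi-norm inequalities]
\label{cor:consequences}
With the conventions of Theorem~\ref{thm:powers}, the following hold.
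\begin{enumerate}
\item Each of the relations $A^\dn\sg B^\up\prec_{w\log}A\sg B$ and
$A\sg B\prec_{w\log}A^\dn\sg B^\dn$ is equivalent to geometric concavity of
$h$.
\item If $h$ is geometrically convex, then
$\Delta_k(A\sg B)\ge\Delta_k(A)\sg\Delta_k(B)$ for $1\le k\le n$.
\item $\|A\sg B\|_q\le\|A\|_q\sg\|B\|_q$ if and only if $h_q$ is concave.
\end{enumerate}
\end{corollary}

Part (b) is the inequality asked for in \cite[Remark~3.4]{BourinHiai}.  For
power means of negative order, the inequality in (c) is the two-variable case
of \cite[Corollary~1.4]{Tomamichel}.

The idea behind the proofs is taken from Tomamichel \cite{Tomamichel}.  He
proves an eigenvalue-paired bound for the full determinant, and then obtains
lower partial products by shorting all matrices to a bottom spectral subspace
of the mean.  Once a suitable determinant bound is available, that argument
yields the second relation in \eqref{eq:conjecture}.  The first relation
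involves interior eigenvalues of $A$ and $B$, which a spectral subspace of
the mean does not detect.  We therefore short, or compress, to a subspace in
prescribed position relative to the spectral flags of $A$, $B$ and $A\sg B$
simultaneously.  For sums, this way of choosing a subspace goes back to
Wielandt \cite{Wielandt} and to Hersch and Zwahlen \cite{HerschZwahlen}; see
\cite{Fulton}.  Theorem~\ref{thm:powers} needs one more ingredient, namely
rearrangement bounds for $\Tr(A\sg B)^q$.

\section{Preliminaries}\label{sec:prelim}

We use freely the Courant--Fischer principle, the monotonicity of eigenvalues
in the Loewner order, and three elementary properties of majorization
\cite[Chapter~II]{Bhatia}.  If $x\prec y$, then $x$ is a convex combination
of permutations of $y$.  If $x\prec_w y$, then $x\le u$ entrywise for some
$u\prec y$.  If $x\prec y$ and $f$ is convex, then $f(x)\prec_w f(y)$; we
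refer to this as Karamata's inequality.  The remaining inputs are listed
below.

\subsection{Basic properties of operator means}

\begin{fact}[Kubo and Ando \cite{KuboAndo}; Ando \cite{AndoMaps}]
\label{fact:means}
Let $\sigma$ be a mean with representing function $h$, and let $A,B>0$ in
$\M_n$.
\begin{enumerate}
\item The matrix $A\sg B$ is positive definite and nondecreasing in each
argument, and $T^*(A\sg B)T=(T^*AT)\sg(T^*BT)$ for invertible $T$.
\item $V^*(A\sg B)V\le(V^*AV)\sg(V^*BV)$ for each isometry $V:\C^k\to\C^n$.
\item The adjoint $A\sgs B:=(A^{-1}\sg B^{-1})^{-1}$ is the mean with
representing function $h^*(x)=1/h(1/x)$.
\item There are $c_0,c_1\ge0$ and a positive measure $\mu$ on $(0,\infty)$ of
total mass $1-c_0-c_1$ such that, for all $P,Q\ge0$,
\begin{equation}\label{eq:integral}
  P\sg Q=c_0P+c_1Q+\int_{(0,\infty)}\frac{1+t}{t}\,\bigl((tP):Q\bigr)\,d\mu(t).
\end{equation}
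Here $P:Q$ is the parallel sum, which satisfies $0\le P:Q\le P$ and
$P:Q\le Q$.  In particular, $h$ is smooth and concave on $(0,\infty)$.
\end{enumerate}
\end{fact}

\subsection{Log-majorizations for products}

\begin{fact}[Gel'fand--Naimark--Lidskii {\cite[Section~III.4]{Bhatia}}]
\label{fact:gn}
For $A,B>0$,
\begin{equation}\label{eq:gn}
  \log\lambda^\dn(B)-\log\lambda^\dn(A)
  \prec\log\lambda^\dn\bigl(A^{-1/2}BA^{-1/2}\bigr)
  \prec\log\lambda^\up(B)-\log\lambda^\dn(A).
\end{equation}
\end{fact}

\begin{fact}[Araki \cite{Araki}]\label{fact:araki}
For $X,Z>0$ and $0<q\le1$,
\begin{equation}\label{eq:araki}
  Z^{q/2}X^qZ^{q/2}\prec_{w\log}\bigl(Z^{1/2}XZ^{1/2}\bigr)^q ,
\end{equation}
and hence the same relation holds with $\prec_w$.
\end{fact}

The first of these controls determinants.  The second enters only in the
results on positive exponents.

\subsection{Intersections of Schubert varieties}

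A \emph{flag} $E$ in $\C^n$ is a chain of subspaces
$E_0\subset E_1\subset\dots\subset E_n$ with $\dim E_r=r$.  Let $\bi,\bj,\bl$
be strictly increasing sequences of length $k$ in $\{1,\dots,n\}$.  We call
$(\bi,\bj,\bl)$ \emph{intersecting} if, for any three flags $E,F,G$, some
$k$-dimensional subspace $\cV\subseteq\C^n$ satisfies, for $1\le s\le k$,
\begin{equation}\label{eq:schubert}
\begin{gathered}
  \dim(\cV\cap E_{n+1-i_s})\ge k+1-s,\qquad
  \dim(\cV\cap F_{n+1-j_s})\ge k+1-s,\\
  \dim(\cV\cap G_{l_s})\ge s .
\end{gathered}
\end{equation}

\begin{fact}[Schubert calculus {\cite[Section~4]{Fulton}}]
\label{fact:schubert}
Every Horn triple is intersecting.
\end{fact}

Indeed, \eqref{eq:schubert} defines three Schubert varieties whose
intersection number is $c_{\pi(\bi),\pi(\bj)}^{\pi(\bl)}$.  We need this fact
only for Theorem~\ref{thm:horn}.  The triples used in the other results are
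treated directly in Lemma~\ref{lem:triples}.

\section{Determinant and trace inequalities for operator means}
\label{sec:full}

In this section $A,B\in\M_n$ are positive definite, with eigenvalue vectors
$a$ and $b$.  All estimates here involve the entire spectrum of $A\sg B$.
We begin with the determinant.  For the arithmetic mean the following bounds
are due to Fiedler \cite{Fiedler}; the lower one refines
\cite[Corollary~3.2]{BourinHiai}.

\begin{proposition}[Two-sided determinant bound]\label{prop:det}
If $h$ is geometrically convex, then
\begin{equation}\label{eq:det}
  \prod_{i=1}^n\bigl(a_i^\dn\sg b_i^\dn\bigr)
  \le\det(A\sg B)
  \le\prod_{i=1}^n\bigl(a_i^\dn\sg b_i^\up\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Put $\gamma(u):=\log h(e^u)$ and $v:=\log\lambda^\dn(A^{-1/2}BA^{-1/2})$.
Since $\gamma$ is convex, Fact~\ref{fact:gn} and Karamata's inequality give
\[
  \sum_i\gamma\bigl(\log b_i^\dn-\log a_i^\dn\bigr)
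  \le\sum_i\gamma(v_i)
  \le\sum_i\gamma\bigl(\log b_i^\up-\log a_i^\dn\bigr).
\]
Add $\log\det A=\sum_i\log a_i^\dn$ to all three terms.  By \eqref{eq:mean},
the middle term becomes $\log\det(A\sg B)$.  The outer terms become the
logarithms of the products in \eqref{eq:det}, because
\begin{equation}\label{eq:scalar-log}
  \log(x\sg y)=\log x+\gamma(\log y-\log x),\qquad x,y>0.\qedhere
\end{equation}
\end{proof}

The rest of this section concerns traces and is not needed for
Theorems~\ref{thm:main} and~\ref{thm:horn}.  Fix $0<q\le1$ and define
\[
  m(x,y):=\bigl(x^{1/q}\sg y^{1/q}\bigr)^q=x\,h_q(y/x),\qquad x,y>0 .
\]
This function is homogeneous of degree one and nondecreasing in each
variable.  As the perspective of $h_q$, it is jointly convex (concave) exactly
when $h_q$ is convex (concave).

\begin{lemma}[Scalar rearrangement]\label{lem:scalar}
The function $h_q$ is concave if and only if
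\begin{equation}\label{eq:supermodular}
  m(x_1,y_1)+m(x_2,y_2)\ge m(x_1,y_2)+m(x_2,y_1)
\end{equation}
whenever $x_1\ge x_2>0$ and $y_1\ge y_2>0$.  In that case
$\sum_i m(x_i,y_i)\ge\sum_i m(x_i^\dn,y_i^\up)$ for all positive vectors
$x,y$.  Both assertions remain true if ``concave'' is replaced by ``convex''
and the two inequalities for $m$ are reversed.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:supermodular} minus the right side is the integral
of $\partial_x\partial_y m=-yx^{-2}h_q''(y/x)$ over
$[x_2,x_1]\times[y_2,y_1]$.  This proves the equivalence.  Any pairing of the
entries of $x$ and $y$ can be turned into the opposite pairing by finitely
many exchanges of two similarly ordered pairs, and \eqref{eq:supermodular}
applies to each exchange.
\end{proof}

The next lemma replaces $A$ and $B$ by two vectors that reproduce
$\Tr(A\sg B)^q$ exactly.  As in \cite[Lemma~3.1]{Tomamichel}, we first apply
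the congruence that sends the mean to the identity.

\begin{lemma}[A commutative model for the trace]\label{lem:model}
There are $\xi,\eta\in(0,\infty)^n$ with the following properties.
\begin{enumerate}
\item $\Tr(A\sg B)^q=\sum_i m(\xi_i,\eta_i)$.
\item $\xi\prec_w a^q$ and $\eta\prec_w b^q$.  If $q=1$, then $\xi\prec a$
and $\eta\prec b$.
\item $\sum_i\min\{t\xi_i,\eta_i\}\le
\sum_i\min\{t(a_i^\dn)^q,(b_i^\dn)^q\}$ for every $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=A\sg B$, $C:=X^{-1/2}AX^{-1/2}$ and $D:=X^{-1/2}BX^{-1/2}$.  By
Fact~\ref{fact:means}(a), $C\sg D=I$.  With $N:=C^{-1/2}DC^{-1/2}$, this
reads $C^{-1}=h(N)$.  Hence $C$ commutes with $N$, and therefore with
$D=C^{1/2}NC^{1/2}$.  Work in an orthonormal basis in which $C$ and $D$ are
diagonal, and set
\[
  w_i:=(X^q)_{ii},\qquad \xi_i:=w_iC_{ii}^q,\qquad \eta_i:=w_iD_{ii}^q .
\]
Since $C_{ii}\sg D_{ii}=1$, homogeneity gives $m(\xi_i,\eta_i)=w_i$.  Summing
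over $i$ proves (a).

Let $Z>0$ be diagonal in the same basis.  The vector $(w_iZ_{ii}^q)_i$ is the
diagonal of $Z^{q/2}X^qZ^{q/2}$, so by Schur's theorem it is majorized by the
eigenvalues of that matrix.  The matrices $Z^{1/2}XZ^{1/2}$ and
$X^{1/2}ZX^{1/2}$ have the same eigenvalues.  Fact~\ref{fact:araki} therefore
yields
\begin{equation}\label{eq:diagonal}
  \bigl(w_iZ_{ii}^q\bigr)_{i=1}^n
  \prec_w\lambda^\dn\bigl(X^{1/2}ZX^{1/2}\bigr)^q .
\end{equation}
For $q=1$ both sides sum to $\Tr XZ$.  The choices $Z=C$ and $Z=D$ give (b).

For (c), take $Z_{ii}:=\min\{t^{1/q}C_{ii},D_{ii}\}$, so that
$w_iZ_{ii}^q=\min\{t\xi_i,\eta_i\}$.  The matrix $X^{1/2}ZX^{1/2}$ is
dominated by both $t^{1/q}A$ and $B$.  Its $i$-th largest eigenvalue is thus
at most $\min\{t^{1/q}a_i^\dn,b_i^\dn\}$.  Comparing the full sums in
\eqref{eq:diagonal} proves (c).
\end{proof}

\begin{proposition}[Trace bounds]\label{prop:trace}
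Let $0<q\le1$.
\begin{enumerate}
\item If $h_q$ is convex, then
$\Tr(A\sg B)^q\le\sum_i(a_i^\dn\sg b_i^\up)^q$.
\item If $h_q$ is concave, then
$\Tr(A\sg B)^q\le\sum_i(a_i^\dn\sg b_i^\dn)^q$.
\item Every mean satisfies $\Tr(A\sg B)\ge\sum_i(a_i^\dn\sg b_i^\up)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\xi,\eta$ from Lemma~\ref{lem:model} and write
$\Phi(x,y):=\sum_i m(x_i,y_i)$.  Thus $\Tr(A\sg B)^q=\Phi(\xi,\eta)$.

(a) Choose $\xi'\ge\xi$ and $\eta'\ge\eta$ with $\xi'\prec a^q$ and
$\eta'\prec b^q$.  Then $\Phi(\xi,\eta)\le\Phi(\xi',\eta')$ by monotonicity.
The pair $(\xi',\eta')$ is a convex combination of pairs $(x,y)$ in which $x$
is a permutation of $a^q$ and $y$ is a permutation of $b^q$.  By
Lemma~\ref{lem:scalar}, each such pair has
$\Phi(x,y)\le\sum_i(a_i^\dn\sg b_i^\up)^q$.  Since $\Phi$ is jointly convex,
the same bound holds at $(\xi',\eta')$.

(b) The function $h_q$ is positive, nondecreasing and concave.  Hence
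$\kappa_0:=h_q(0)$ and $\kappa_1:=\lim_{x\to\infty}h_q'(x)$ are nonnegative,
and $d\nu(t):=-h_q''(t)\,dt$ is a positive measure on $(0,\infty)$.
Integrating $h_q'(u)=\kappa_1+\nu((u,\infty))$ over $0<u<y/x$ and multiplying
by $x$ gives
\[
  m(x,y)=\kappa_0x+\kappa_1y+\int_0^\infty\min\{tx,y\}\,d\nu(t).
\]
Insert this into $\Phi(\xi,\eta)$.  Bound the two linear terms by
Lemma~\ref{lem:model}(b) and the integrand by Lemma~\ref{lem:model}(c).  The
result is $\Phi(\xi,\eta)\le\Phi\bigl((a^\dn)^q,(b^\dn)^q\bigr)$, as claimed.

(c) Let $q=1$.  Then $\Phi$ is jointly concave, because $h$ is concave.  By
Lemma~\ref{lem:model}(b), $(\xi,\eta)$ is itself a convex combination of
pairs of permutations of $a$ and $b$.  At each of these pairs,
Lemma~\ref{lem:scalar} bounds $\Phi$ from below by
$\sum_i(a_i^\dn\sg b_i^\up)$.
\end{proof}

For $q=1$, these trace bounds can also be read off from the classical
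results \eqref{eq:fan-lidskii} and \eqref{eq:integral}.

\section{Selected eigenvalues}\label{sec:local}

We now prepare the passage from the entire spectrum to $k$ selected
eigenvalues.  Given an isometry $V:\C^k\to\C^n$, a matrix $A>0$ can be
reduced to size $k$ in two ways: by the compression $V^*AV$, or by the
shorted matrix \cite{AndersonTrapp}
\[
  \Sh_V(A):=(V^*A^{-1}V)^{-1}.
\]
Compression will produce upper bounds, through Fact~\ref{fact:means}(b).
Shorting will produce lower bounds, through the following lemma.  For
weighted geometric means it is \cite[Lemma~4.2]{Tomamichel}, with the same
proof.

\begin{lemma}[Shorting a mean]\label{lem:short}
For $A,B>0$ and any mean $\sigma$,
\begin{equation}\label{eq:short}
  \Sh_V(A\sg B)\ge\Sh_V(A)\sg\Sh_V(B).
\end{equation}
\end{lemma}

\begin{proof}
Fact~\ref{fact:means}(b), applied to the adjoint mean, gives
\[
  V^*(A\sg B)^{-1}V
  \le(V^*A^{-1}V)\sgs(V^*B^{-1}V)
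  =\bigl(\Sh_V(A)\sg\Sh_V(B)\bigr)^{-1}.
\]
Inverting both sides proves \eqref{eq:short}.
\end{proof}

The next lemma chooses the subspace.  It takes the place of the interlacing
argument in \cite{Tomamichel}.

\begin{lemma}[Eigenvalues after reduction]\label{lem:position}
Let $(\bi,\bj,\bl)$ be intersecting and let $A,B,X>0$ in $\M_n$.  There are
isometries $V,W:\C^k\to\C^n$ such that, for $1\le s\le k$,
\begin{equation}\label{eq:position}
\begin{aligned}
  \lambda_s^\dn(V^*AV)&\le\lambda_{i_s}^\dn(A),\qquad&
  \lambda_s^\up(\Sh_W(A))&\ge\lambda_{i_s}^\up(A),\\
  \lambda_s^\dn(V^*BV)&\le\lambda_{j_s}^\dn(B),&
  \lambda_s^\up(\Sh_W(B))&\ge\lambda_{j_s}^\up(B),\\
  \lambda_s^\dn(V^*XV)&\ge\lambda_{l_s}^\dn(X),&
  \lambda_s^\up(\Sh_W(X))&\le\lambda_{l_s}^\up(X).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix orthonormal eigenbases of the three matrices.  Let $E_r$ and $F_r$ be
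spanned by the eigenvectors for the $r$ smallest eigenvalues of $A$ and of
$B$, respectively.  Let $G_r$ be spanned by those for the $r$ largest
eigenvalues of $X$.  Choose $\cV$ as in \eqref{eq:schubert}, and let $V$ be
an isometry onto $\cV$.

Every unit vector $u\in E_{n+1-i_s}$ has
$\langle u,Au\rangle\le\lambda_{i_s}^\dn(A)$.  By \eqref{eq:schubert}, the
quadratic form of $V^*AV$ obeys this bound on a subspace of $\C^k$ of
dimension $k+1-s$.  The Courant--Fischer principle gives
$\lambda_s^\dn(V^*AV)\le\lambda_{i_s}^\dn(A)$, and likewise for $B$.  Every
unit vector $u\in G_{l_s}$ has $\langle u,Xu\rangle\ge\lambda_{l_s}^\dn(X)$.
The form of $V^*XV$ obeys this bound on a subspace of dimension $s$, so
$\lambda_s^\dn(V^*XV)\ge\lambda_{l_s}^\dn(X)$.  This proves the left column
of \eqref{eq:position}.

Let $W$ be the isometry obtained in the same way from $A^{-1}$, $B^{-1}$ and
$X^{-1}$.  Taking reciprocals in the resulting three inequalities gives the
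right column.
\end{proof}

Two families of intersecting triples suffice for the conjecture.  The second
is Wielandt's \cite{Wielandt}; we include a proof.

\begin{lemma}[Ky Fan and Lidskii triples]\label{lem:triples}
The following triples are intersecting:
\begin{enumerate}
\item the \emph{Ky Fan triple}, $i_s=j_s=l_s=s$;
\item the \emph{Lidskii triples}, in which $\bi$ is arbitrary,
$j_s=n+1-i_{k+1-s}$ and $l_s=n-k+s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\cV=G_k$.  The conditions on $E$ and $F$ in \eqref{eq:schubert}
hold by counting dimensions.

(b) This time the condition on $G$ holds by counting dimensions.  The other
two read
\begin{equation}\label{eq:wielandt}
  \dim(\cV\cap E_{n+1-i_s})\ge k+1-s,\qquad\dim(\cV\cap F_{i_s})\ge s .
\end{equation}
Suppose first that $F_r\cap E_{n-r}=\{0\}$ for all $r$.  Pick nonzero vectors
$v_r\in F_r\cap E_{n+1-r}$ for $1\le r\le n$.  The assumption gives
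$v_r\notin F_{r-1}$, so these vectors are linearly independent.  Moreover,
$v_{i_1},\dots,v_{i_s}\in F_{i_s}$ and
$v_{i_s},\dots,v_{i_k}\in E_{n+1-i_s}$.  Hence the span of
$v_{i_1},\dots,v_{i_k}$ satisfies \eqref{eq:wielandt}.

For general flags, each condition $TF_r\oplus E_{n-r}=\C^n$ says that a
nonzero polynomial in the entries of $T\in\M_n$ does not vanish.  We can
therefore find invertible matrices $T_p\to I$ that satisfy all of these
conditions.  Let $\cV_p$ satisfy \eqref{eq:wielandt} for the flags $E$ and
$T_pF$.  By compactness of the Grassmannian, a subsequence of $(\cV_p)$
converges to some $\cV$.  Orthonormal systems in the intersections have
orthonormal limit points in the limiting intersections, so $\cV$ satisfies
\eqref{eq:wielandt} for $E$ and $F$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Each bound of Section~\ref{sec:full} now extends to every intersecting
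triple.  For brevity we write $s':=k+1-s$.

\begin{theorem}[Inequalities for intersecting triples]\label{thm:general}
Let $(\bi,\bj,\bl)$ be intersecting, let $A,B\ge0$ in $\M_n$, and let
$0<q\le1$.  Denote the eigenvalue vectors of $A$, $B$ and $A\sg B$ by $a$,
$b$ and $x$.  If $h$ is geometrically convex, then \eqref{eq:horn-lower} and
\eqref{eq:horn-upper} hold.  Without that assumption,
\begin{align}
  \sum_{s=1}^k(x_{l_s}^\dn)^q
  &\le\sum_{s=1}^k\bigl(a_{i_s}^\dn\sg b_{j_{s'}}^\dn\bigr)^q
  &&\text{if $h_q$ is convex},\label{eq:general-convex}\\
  \sum_{s=1}^k(x_{l_s}^\dn)^q
  &\le\sum_{s=1}^k\bigl(a_{i_s}^\dn\sg b_{j_s}^\dn\bigr)^q
  &&\text{if $h_q$ is concave},\label{eq:general-concave}\\
  \sum_{s=1}^k x_{l_s}^\up
  &\ge\sum_{s=1}^k\bigl(a_{i_s}^\up\sg b_{j_{s'}}^\up\bigr)
  &&\text{for every mean}.\label{eq:general-all}
\end{align}
\end{theorem}

\begin{proof}
Adding $\varepsilon I$ to $A$ and $B$ and letting $\varepsilon\searrow0$, we
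may assume that $A,B>0$.  Put $X:=A\sg B$ and take $V$ and $W$ from
Lemma~\ref{lem:position}.

For the lower bounds, set $A_0:=\Sh_W(A)$ and $B_0:=\Sh_W(B)$.
Lemma~\ref{lem:short} gives $\Sh_W(X)\ge A_0\sg B_0$.  Together with the
right column of \eqref{eq:position}, this shows that
\begin{equation}\label{eq:reduce-lower}
  x_{l_s}^\up\ge\lambda_s^\up(A_0\sg B_0),\qquad
  \lambda_s^\up(A_0)\ge a_{i_s}^\up,\qquad
  \lambda_s^\up(B_0)\ge b_{j_s}^\up .
\end{equation}
If $h$ is geometrically convex, apply the lower bound of
Proposition~\ref{prop:det} to the $k\times k$ matrices $A_0$ and $B_0$.  As
the scalar mean is nondecreasing in both arguments, we obtain
\[
  \prod_s x_{l_s}^\up
  \ge\det(A_0\sg B_0)
  \ge\prod_s\bigl(\lambda_s^\up(A_0)\sg\lambda_s^\up(B_0)\bigr)
  \ge\prod_s\bigl(a_{i_s}^\up\sg b_{j_s}^\up\bigr),
\]
which is \eqref{eq:horn-lower}.  For an arbitrary mean,
\eqref{eq:reduce-lower} and Proposition~\ref{prop:trace}(c) give
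\[
  \sum_s x_{l_s}^\up
  \ge\Tr(A_0\sg B_0)
  \ge\sum_s\bigl(\lambda_s^\up(A_0)\sg\lambda_{s'}^\up(B_0)\bigr)
  \ge\sum_s\bigl(a_{i_s}^\up\sg b_{j_{s'}}^\up\bigr),
\]
which is \eqref{eq:general-all}.

For the upper bounds, set $A_1:=V^*AV$ and $B_1:=V^*BV$.
Fact~\ref{fact:means}(b) gives $V^*XV\le A_1\sg B_1$, so the left column of
\eqref{eq:position} yields
\begin{equation}\label{eq:reduce-upper}
  x_{l_s}^\dn\le\lambda_s^\dn(A_1\sg B_1),\qquad
  \lambda_s^\dn(A_1)\le a_{i_s}^\dn,\qquad
  \lambda_s^\dn(B_1)\le b_{j_s}^\dn .
\end{equation}
If $h$ is geometrically convex, the upper bound of
Proposition~\ref{prop:det} now gives
\[
  \prod_s x_{l_s}^\dn
  \le\det(A_1\sg B_1)
  \le\prod_s\bigl(\lambda_s^\dn(A_1)\sg\lambda_{s'}^\dn(B_1)\bigr)
  \le\prod_s\bigl(a_{i_s}^\dn\sg b_{j_{s'}}^\dn\bigr),
\]
which is \eqref{eq:horn-upper}.  Finally, \eqref{eq:reduce-upper} implies
$\sum_s(x_{l_s}^\dn)^q\le\Tr(A_1\sg B_1)^q$.  Bound this trace by part (a) or
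(b) of Proposition~\ref{prop:trace}, and then use the last two inequalities
of \eqref{eq:reduce-upper}.  This proves \eqref{eq:general-convex} and
\eqref{eq:general-concave}, respectively.
\end{proof}

Theorem~\ref{thm:horn} follows from Theorem~\ref{thm:general} and
Fact~\ref{fact:schubert}.  We turn to the problem of Bourin and Hiai.

\begin{mainrestated}
For a Kubo--Ando mean $\sigma$ with representing function $h$, the following
are equivalent.
\begin{enumerate}
\item The function $h$ is geometrically convex.
\item $A\sg B\prec^{w\log}A^\dn\sg B^\dn$ for all $n$ and all $A,B\ge0$ in
$\M_n$.
\item $A^\dn\sg B^\up\prec^{w\log}A\sg B$ for all $n$ and all $A,B\ge0$ in
$\M_n$.
\end{enumerate}
\end{mainrestated}

\begin{proof}
Assume (a), fix $k$, and keep the notation of Theorem~\ref{thm:general}.  For
the Ky Fan triple, \eqref{eq:horn-lower} reads
\[
  \prod_{s=1}^k x_s^\up\ge\prod_{s=1}^k\bigl(a_s^\up\sg b_s^\up\bigr).
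\]
The numbers $a_s^\up\sg b_s^\up$ are nondecreasing in $s$, so the factors on
the right are the $k$ smallest eigenvalues of $A^\dn\sg B^\dn$.  This proves
(b).

For a Lidskii triple, the numbers $x_{l_s}^\dn$ are the $k$ smallest
eigenvalues of $A\sg B$, and
$b_{j_{s'}}^\dn=b_{n+1-i_s}^\dn=b_{i_s}^\up$.  Hence \eqref{eq:horn-upper}
becomes
\begin{equation}\label{eq:lidskii-product}
  \prod_{s=1}^k x_s^\up
  \le\prod_{s=1}^k\bigl(a_{i_s}^\dn\sg b_{i_s}^\up\bigr)
  \qquad\text{for all }i_1<\dots<i_k .
\end{equation}
Choosing for $\bi$ the positions of the $k$ smallest diagonal entries of
$A^\dn\sg B^\up$ proves (c).

For the converses, let $t\ge1$ and $y>0$, and put $A=\diag(t,1)$.  Apply (b)
with $B=\diag(y,ty)$, or (c) with $B=\diag(ty,y)$.  In either case the
inequality for $k=2$ is
\[
  (t\sg y)(1\sg ty)\ge(t\sg ty)(1\sg y),
  \qquad\text{that is,}\qquad
  h(y/t)\,h(ty)\ge h(y)^2 .
\]
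Thus the continuous function $u\mapsto\log h(e^u)$ is midpoint convex, and
(a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
If $h_q$ is convex, \eqref{eq:general-convex} for the Lidskii triples gives
\[
  \sum_{s=1}^k(x_s^\up)^q
  \le\sum_{s=1}^k\bigl(a_{i_s}^\dn\sg b_{i_s}^\up\bigr)^q
\]
for every $\bi$.  Minimizing over $\bi$ gives the relation in (a).  If $h_q$
is concave, \eqref{eq:general-concave} for the Ky Fan triple is the relation
in (c).

Conversely, let $x_1\ge x_2>0$ and $y_1\ge y_2>0$ be arbitrary, and let
$A=\diag(x_1,x_2)^{1/q}$.  With $B=\diag(y_2,y_1)^{1/q}$, the case $k=2$ of
the relation in (c) is \eqref{eq:supermodular}.  With
$B=\diag(y_1,y_2)^{1/q}$, the case $k=2$ of the relation in (a) is the
reverse of \eqref{eq:supermodular}.  Lemma~\ref{lem:scalar} now completes the
proof of (a) and (c).

For a Lidskii triple, \eqref{eq:general-all} states that the $k$ largest
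eigenvalues of $A\sg B$ sum to at least
$\sum_s(a_{i_s}^\up\sg b_{i_s}^\dn)$.  Maximizing over $\bi$ proves (d),
since $A^\up\sg B^\dn$ and $A^\dn\sg B^\up$ have the same eigenvalues.

It remains to prove (b).  For a weighted arithmetic mean the relation follows
from \eqref{eq:fan-lidskii} and Karamata's inequality for $u\mapsto-u^q$.
Conversely, assume the relation, and let $P\ne Q$ be rank-one orthogonal
projections on $\C^2$.  The parallel sum $(tP):Q$ is dominated by $tP$ and by
$Q$, whose ranges meet only in $0$, so it vanishes.  By \eqref{eq:integral},
$P\sg Q=c_0P+c_1Q$.  On the other hand, $P^\dn\sg Q^\dn=\diag(1,0)$.  The
case $k=2$ of the relation therefore gives
\[
  \Tr(c_0P+c_1Q)^q\ge1 .
\]
Letting $Q\to P$ in this inequality, we find $c_0+c_1\ge1$.  The measure
$\mu$ in \eqref{eq:integral} is then zero, and $\sigma$ is a weighted
arithmetic mean.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
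By the limit in Definition~\ref{def:means}, it suffices to consider $A,B>0$.

(a) The function $h$ is geometrically concave exactly when $h^*$ is
geometrically convex.  For $X,Y>0$, the relation $X\prec_{w\log}Y$ is
equivalent to $X^{-1}\prec^{w\log}Y^{-1}$.  Inverting $A$ and $B$ reverses
both eigenvalue lists, so it preserves both the similar and the opposite
pairing.  The claim is thus Theorem~\ref{thm:main} for $\sigma^*$, applied to
$A^{-1}$ and $B^{-1}$.

(b) Theorem~\ref{thm:main}(b), the identity \eqref{eq:scalar-log} and
Jensen's inequality for $\gamma$ give
\begin{align*}
  \log\Delta_k(A\sg B)
  &\ge\frac1k\sum_{s=1}^k
     \Bigl(\log a_s^\up+\gamma\bigl(\log b_s^\up-\log a_s^\up\bigr)\Bigr)\\
  &\ge\log\Delta_k(A)+\gamma\bigl(\log\Delta_k(B)-\log\Delta_k(A)\bigr)
   =\log\bigl(\Delta_k(A)\sg\Delta_k(B)\bigr).
\end{align*}

(c) Being homogeneous of degree one, $m$ is concave if and only if it is
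superadditive.  If $h_q$ is concave, Proposition~\ref{prop:trace}(b)
therefore gives
\[
  \|A\sg B\|_q^q
  \le\sum_i m\bigl((a_i^\dn)^q,(b_i^\dn)^q\bigr)
  \le m(\Tr A^q,\Tr B^q)
  =\bigl(\|A\|_q\sg\|B\|_q\bigr)^q .
\]
Conversely, for diagonal $2\times2$ matrices the quasi-norm inequality says
precisely that $m$ is superadditive.  Hence $h_q=m(1,\cdot)$ is concave.
\end{proof}

\end{document}
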